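\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage[small]{titlesec}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Sco}[Th]{Scholium}
\newtheorem{Def}[Th]{Definition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\def\Remark{\smallskip\noindent{\it Remark.~}}
\def\Example{\smallskip\noindent{\it Example.~}}

\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\RR{\mathbb R}
\def\Zl{\mathbb Z_\ell}\def\Ql{\mathbb Q_\ell}\def\Fl{\mathbb F_\ell}
\def\Qb{\overline{\mathbb Q}}\def\Qlb{\overline{\mathbb Q}_\ell}
\def\C{\mathcal C}\def\E{\mathcal E}\def\W{\mathcal W}\def\Ann{\mathcal A}\def\GG{\mathcal G}
\def\wCl{\widetilde{\mathcal C\ell}}\def\wK{\widetilde K}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fd{\mathfrak d}\def\fg{\mathfrak g}
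\def\fh{\mathfrak h}\def\fin{\mathfrak i}\def\fn{\mathfrak n}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}\def\fr{\mathfrak r}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{\Large\bf Logarithmic capitulation and Greenberg's generalized conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Résumé.} Nous étendons aux corps non totalement réels le critère logarithmique de Jaulent. Pour un corps CM dont les places sauvages ne se décomposent pas dans la tour cyclotomique, la capitulation des classes logarithmiques entraîne inconditionnellement la conjecture de Greenberg généralisée. L'indépendance algébrique des logarithmes $\ell$-adiques permet de lever l'hypothèse CM.

\medskip
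\noindent{\bf Abstract.} Under Leopoldt's conjecture, Jaulent proved that a totally real field satisfies Greenberg's conjecture exactly when its logarithmic classes capitulate in the cyclotomic $\Zl$-tower. We extend this criterion to fields of any signature. If the places above $\ell$ do not split in the tower, we show that the same capitulation implies Greenberg's generalized conjecture, unconditionally for CM fields, and under the algebraic independence of $\ell$-adic logarithms for all other fields. A twisted form of the condition is necessary and sufficient for that conjecture together with $\mu=0$. Finally, we prove the generalized conjecture for every CM field in which $\ell$ is odd, tamely ramified and prime to the relative class number, and whose real subfield has trivial logarithmic class group.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

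Let $K$ be a number field, $\ell$ a prime, $K_\infty$ the cyclotomic $\Zl$-extension of $K$, and $\wK$ the compositum of all its $\Zl$-extensions. \emph{Greenberg's generalized conjecture} (\cite{G3}, Conj.~3.5) predicts that the Galois group $\C(\wK)$ of the maximal unramified abelian pro-$\ell$-extension of $\wK$ is pseudo-null over $\Zl[[\Gal(\wK/K)]]$. If $K$ is totally real and satisfies Leopoldt's conjecture, then $\wK=K_\infty$, and one recovers the classical conjecture of \cite{G2}.

In that case Jaulent reduced the conjecture to a statement about a single computable group (\cite{J2,BJ}), the logarithmic class group $\wCl_K$. \emph{Under Leopoldt's conjecture in $K_\infty$, a totally real field satisfies Greenberg's conjecture if and only if $\wCl_K$ capitulates in $K_\infty$} (\cite{J3}, Th.~A; see \cite{N1} for an independent proof by Nguyen Quang Do).

We know of no comparable criterion for other fields. Lannuzel and Nguyen Quang Do \cite{LN} relate the generalized conjecture to the capitulation of the classes of all layers of $\wK$. For certain Galois fields, Nguyen Quang Do \cite{N2} reduces it to a $\Zl^2$-extension. Explicit sufficient conditions are available in small degree \cite{Mi,It,Ka,Ta}, under regularity assumptions \cite{AB}, and for CM fields in which $\ell$ splits completely \cite{Fu}. The obstacle to arguing from $K_\infty$ is that, when several places lie above $\ell$, descent from $\wK$ to $K_\infty$ loses control at the trivial character. We overcome it by a transcendence argument.

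For CM fields the known theorems of Brumer and of Waldschmidt and Roy suffice. For other fields we use the weak $\ell$-adic Schanuel conjecture:
\begin{itemize}
\item[(AI)] \emph{$\QQ$-linearly independent $\ell$-adic logarithms of algebraic numbers are algebraically independent.}
\end{itemize}
Proofs of statements of Schanuel type have recently been proposed in unrefereed manuscripts (see the account in \cite{Fe}). We do not rely on them, and keep (AI) as a hypothesis.\medskip

-- Our first result is that Jaulent's condition, unchanged, remains sufficient in every signature.

\begin{ThA}[Theorems \ref{critCM} and \ref{critAI}]
Let $K$ be a number field and $\ell$ a prime such that no place above $\ell$ splits in $K_\infty/K$. If $K$ is not a CM field, assume {\rm(AI)}. If $\wCl_K$ capitulates in $K_\infty$, and in particular if $\wCl_K=1$, then $K$ satisfies Greenberg's generalized conjecture at $\ell$.
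\end{ThA}

For CM fields, neither the Leopoldt nor the Gross--Kuz'min conjecture is assumed, and $\ell=2$ is allowed. The condition on the places above $\ell$ holds whenever $\ell$ is at most tamely ramified in $K$.\medskip

-- Outside the totally real case the converse is false, but the equivalence is restored by a twist. In Definition \ref{adm} we attach a quotient $\wCl{}^*_F$ of $\wCl_F$ to certain \emph{admissible} cyclic subextensions $F/K$ of $\wK$, with $\wCl{}^*_K=\wCl_K$.

\begin{ThB}[Theorem \ref{equiv} and Scholium \ref{final}]
Let $K$ and $\ell$ be as in the first two sentences of Theorem A. The following are equivalent:
\begin{itemize}
\item[(i)] $K$ satisfies Greenberg's generalized conjecture, and the $\mu$-invariant of $K_\infty/K$ is zero;
\item[(ii)] for some admissible $F$, the group $\wCl{}^*_F$ capitulates in the cyclotomic tower of $F$.
\end{itemize}
If one requires $F\ne K$, the equivalence holds unconditionally for every $\ell$ and every $K$ containing a CM field.
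\end{ThB}

For totally real $K$ the only admissible field is $K$, and this is Jaulent's criterion.\medskip

-- Finally, for CM fields the triviality condition may be read in the maximal real subfield $K^+$.

\begin{ThC}[Theorem \ref{plus}]
Let $K$ be a CM field and $\ell$ an odd prime, at most tamely ramified in $K$ and not dividing the relative class number $h_K^-$. If $\wCl_{K^+}=1$, then $K$ satisfies Greenberg's generalized conjecture at $\ell$.
\end{ThC}

Extending Minardi \cite{Mi} and Itoh \cite{It}, Fujii \cite{Fu} reached this conclusion when $\ell$ is odd and splits completely in $K$, $\ell\nmid h_K$, Leopoldt's conjecture holds, and the three Iwasawa invariants of $K^+_\infty/K^+$ vanish. These hypotheses imply ours.\medskip

The main point is that the characteristic series of $\C(\wK)$ has non-zero constant term (Theorems \ref{zeroCM} and \ref{critAI}). We show that a zero at the trivial character would spread along a subtorus of characters. At suitable torsion points of this subtorus, a matrix of logarithms would then have too small a rank. Passing to subextensions in which a place above $\ell$ splits is an idea already present in the inductive arguments of Minardi and Fujii.

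We have not been able to remove (AI) for non-CM fields, nor the non-splitting condition in Theorem A. Removing (AI) entirely would prove new cases of Leopoldt's conjecture, since for a totally real field in which $\ell$ splits completely the classical Greenberg conjecture implies Leopoldt's (\cite{J3}, Th.~10).

\section{Formulations of the generalized conjecture}

We fix embeddings $K\subset\Qb\subset\mathbb C$ and $\Qb\subset\Qlb$, and write $\log$ for Iwasawa's logarithm. The absolute Galois group of $K$ is $G_K$, and $(r_1,r_2)$ is its signature.\smallskip

\noindent$\bullet$ $S$ is the set of \emph{wild} places of $K$, those above $\ell$. The set $\Sigma$ of embeddings $K\to\Qb$ is the disjoint union of the sets $\Sigma_v$ of embeddings inducing $v\in S$. We put $\Sigma_A=\bigcup_{v\in A}\Sigma_v$.\smallskip

\noindent$\bullet$ $K_\infty=\bigcup K_n$ has group $\Gamma=\gamma^{\Zl}$. We put $\omega_n=\gamma^{\ell^n}-1$ and $\nu_n=\omega_n/\omega_0$.\smallskip

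\noindent$\bullet$ For $K\subset Z\subset\wK$, put $\Lambda_Z=\Zl[[\Gal(Z/K)]]$, and let $D_v\subset\Gal(Z/K)$ be the decomposition group of $v$. Let $\C(Z)$ be the group of the maximal abelian pro-$\ell$-extension of $Z$ unramified at all places, infinite ones included. Let $Z^{cd}$ be the largest subextension in which the wild places split completely, and $\C'(Z)=\Gal(Z^{cd}/Z)$. These are noetherian torsion $\Lambda_Z$-modules \cite{G1}.\smallskip

\noindent$\bullet$ The logarithmic class groups are $\wCl_{K_n}\simeq\C'(K_\infty)/\omega_n\C'(K_\infty)$, and extension of classes from $K$ to $K_n$ is multiplication by $\nu_n$ (\cite{J3}, \S1.3).\smallskip

\noindent$\bullet$ $L(K)$ is the space of continuous homomorphisms $\varphi:G_K\to\Ql$. Their local components $\varphi_v$ are viewed as functions on $K_v^\times$. The \emph{reciprocity law} gives $\sum_{v\in S}\varphi_v(x)=0$ for every $\ell$-unit $x$. Writing $\varphi_v=\sum_{\sigma\in\Sigma_v}a_\sigma\log\circ\,\sigma$ on local units, class field theory gives
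\begin{equation}\label{coord}
L(K)\otimes\Qlb\simeq\Big\{a\in\Qlb^{\,\Sigma}\ \Big|\ \sum_\sigma a_\sigma\log\sigma x=0\ \text{ for all units $x$ of $K$}\Big\}.
\end{equation}

\noindent$\bullet$ $\lambda\in L(K)$ is a character with image $\Zl$ defining $K_\infty$. Up to a constant independent of $v\in S$, its component $\lambda_v$ is $\log\circ N_{K_v/\Ql}$. The Gross--Kuz'min conjecture, that $\wCl_K$ is finite, says that any $\varphi\in L(K)$ with $\varphi_v\in\Ql\lambda_v$ for all $v\in S$ is a multiple of $\lambda$.\smallskip

The kernel of $\C(Z)\to\C'(Z)$ is generated by the Frobenius elements of the wild places, so it is a quotient of $\bigoplus_{v\in S}\Zl[[\Gal(Z/K)/D_v]]$. In particular $\C(K_\infty)$ and $\C'(K_\infty)$ have the same invariant $\mu$. Consider the condition
\begin{itemize}
\item[(Dec)] \emph{for every $v\in S$, the group $D_v$ has $\Zl$-rank at least $2$.}
\end{itemize}
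If $\wK$ satisfies (Dec), the kernel is pseudo-null. The generalized conjecture then says that $\Supp\C'(\wK)$ contains no prime of height one. We check (Dec) in Lemmas \ref{rankCM} and \ref{rankAI}.

\subsection{Supports and cocycles}

The following lemma is a form of the classical descent argument (compare \cite{Mi}, Prop.~4.B, and \cite{N2}).

\begin{Lem}\label{control}
Let $\fq$ be a prime of $\Lambda_Z$, let $R=\Lambda_Z/\fq$, and let $\kappa:G_K\to R^\times$ be the tautological character. Assume that $\kappa$ is non-trivial on $D_v$ for every $v\in S$. Then $\fq\in\Supp\C'(Z)$ if and only if there is a continuous cocycle
$$z:G_K\to\Frac R,\qquad z(st)=z(s)+\kappa(s)z(t),$$
with values in a finitely generated $R$-module, which is not a coboundary, vanishes on the inertia groups of the places outside $S$, and is a coboundary on each wild decomposition group. Consequently:
\begin{itemize}
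\item[(i)] $\fq\in\Supp\C'(Z)$ if and only if the inverse image of $\fq$ in $\Lambda_{\wK}$ lies in $\Supp\C'(\wK)$;
\item[(ii)] if $\kappa$ has finite order, then $\fq\notin\Supp\C'(Z)$.
\end{itemize}
\end{Lem}

\begin{proof}
With $[t,s]=tst^{-1}s^{-1}$, every cocycle satisfies
\begin{equation}\label{comm}
z([t,s])=(\kappa(t)-1)z(s)-(\kappa(s)-1)z(t).
\end{equation}
Hence a cocycle on an abelian group on which $\kappa\ne1$ is a coboundary.

If $\fq$ is in the support, there is a non-zero $\Lambda_Z$-linear map $h:\C'(Z)\to\Frac R$. Choose $t\in\Gal(Z^{cd}/K)$ with $\kappa(t)\neq1$. Then $z(s)=h([t,s])/(\kappa(t)-1)$ is a cocycle on $\Gal(Z^{cd}/K)$. It extends $h$, so it is not a coboundary. The wild decomposition groups in $\Gal(Z^{cd}/K)$ are isomorphic to the $D_v$, hence abelian. So $z$ has the required properties.

Conversely, the restriction of such a $z$ to $G_Z$ factors through a $\Lambda_Z$-linear map $\C'(Z)\to\Frac R$. This map is non-zero, since otherwise $z$ would factor through the abelian group $\Gal(Z/K)$.

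The criterion depends only on $\kappa$, which gives (i). In (ii), $R$ has characteristic $0$ because $\kappa\ne1$. The restriction of $z$ to $\Ker\kappa$ is then an everywhere unramified homomorphism to a torsion-free group. It vanishes by finiteness of the class number, so $z$ is a coboundary.
\end{proof}

\subsection{Logarithmic interpretation of the generalized conjecture}

\begin{Def}\label{adm}
Let $F/K$ be a finite cyclic subextension of $\wK$ with $F\cap K_\infty=K$. Let $\delta$ generate $\Gal(F_\infty/K_\infty)$, and let $P$ be the cyclotomic polynomial of index $[F:K]$. Put
$$\wCl{}^*_{F_n}=\wCl_{F_n}/P(\delta)\wCl_{F_n},\qquad Y_F=\C'(F_\infty)/P(\delta)\,\C'(F_\infty).$$
We say that $\wCl{}^*_F$ capitulates if its image in $\varinjlim\wCl{}^*_{F_n}$ is trivial. We call $F$ admissible in two cases:
\begin{itemize}
\item $F=K$, and no wild place splits in $K_\infty/K$;
\item $F\neq K$, and no wild place of $K_\infty$ splits completely in $F_\infty$.
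\end{itemize}
\end{Def}

Identifying $\Gamma$ with $\Gal(F_\infty/F)$, we view $Y_F$ as a module over the two-dimensional regular local ring $\mathcal O[[\Gamma]]$, where $\mathcal O=\Zl[\delta]/P(\delta)$. If $F\ne K$ is admissible, \emph{every height-one prime of $\mathcal O[[\Gamma]]$ satisfies the hypothesis of Lemma \ref{control}}. Indeed, in characteristic $0$ the character $\kappa$ is faithful on $\langle\delta\rangle$, which meets every $D_v$ non-trivially. In characteristic $\ell$ we have $R=\Fl[[\Gamma]]$, and $D_v$ has open image in $\Gamma$. If $F=K$ is admissible, the same holds for every height-one prime except $(\omega_0)$.

\begin{Prop}\label{cap}
For admissible $F$, the group $\wCl{}^*_F$ capitulates if and only if $Y_F$ is finite.
\end{Prop}

\begin{proof}
Capitulation means that $\nu_nY_F\subset\omega_0\nu_nY_F$ for some $n$. By Nakayama's lemma this means $\nu_nY_F=0$, which holds for large $n$ if $Y_F$ is finite. Conversely, a height-one prime containing $\nu_n$ differs from $(\omega_0)$ and has a character of finite order. By Lemma \ref{control}(ii) it is not in the support.
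\end{proof}

\begin{Th}[Twisted logarithmic criterion]\label{equiv}
Assume that $\wK$ satisfies {\rm(Dec)}. Then $\C(\wK)$ is pseudo-null and $\mu=0$ if and only if $\wCl{}^*_F$ capitulates for some admissible $F\ne K$.
\end{Th}

\begin{proof}
Let $\fq_0$ be the kernel of $\Lambda_{\wK}\to\Fl[[\Gamma]]$. By Lemma \ref{control}, $\mu=0$ if and only if $\fq_0\notin\Supp\C'(\wK)$. Moreover, for admissible $F\ne K$, the module $Y_F$ is finite if and only if no height-one prime of $\mathcal O[[\Gamma]]$ has its inverse image in $\Supp\C'(\wK)$. One of these inverse images is $\fq_0$.

Suppose that $Y_F$ is finite. Then $\mu=0$. If a height-one prime $(f)$ were in $\Supp\C'(\wK)$, the image of $f$ in $\mathcal O[[\Gamma]]$ would be a non-unit. It would lie in a height-one prime, whose inverse image would be in the support. So there is no such $f$.

Conversely, write $\Gal(\wK/K)=H\times\Gamma$ with $H=\Gal(\wK/K_\infty)$. If $\mu=0$, then $\C'(\wK)/\fq_0\C'(\wK)$ is finite, so $\C'(\wK)$ is finitely generated over $\Zl[[H]]$. If it is also pseudo-null, its Krull dimension is less than that of $\Zl[[H]]$, so it is killed by some non-zero $h\in\Zl[[H]]$ (compare \cite{HS}).

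By (Dec), choose $h_v\ne1$ in $D_v\cap H$ for each $v\in S$. Some character $\chi$ of finite order of $H$ does not vanish on $h\prod_v(h_v-1)$. Extend $\chi$ trivially on $\Gamma$. It cuts out an admissible field $F\ne K$. A height-one prime in $\Supp Y_F$ would contain the non-zero constant $\chi(h)$, so its inverse image would be $\fq_0$. This is excluded, and $Y_F$ is finite.
\end{proof}

For $F=K$ the same argument leaves exactly one prime to examine.

\begin{Prop}\label{reduction}
Assume that $\wK$ satisfies {\rm(Dec)}, that no wild place splits in $K_\infty/K$, and that $\wCl_K$ capitulates in $K_\infty$. Then $K$ satisfies the Gross--Kuz'min conjecture, and every prime factor $f$ of the characteristic series of $\C(\wK)$ vanishes at the trivial character.
\end{Prop}

\begin{proof}
By Proposition \ref{cap}, $\C'(K_\infty)$ is finite. The image of $f$ in $\Zl[[\Gamma]]$ lies in a height-one prime, which by Lemma \ref{control}(i) can only be $(\omega_0)$.
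\end{proof}

In the totally real case we recover Jaulent's theorem, with Leopoldt's conjecture at one layer only.

\begin{Sco}\label{real}
Let $K$ be totally real, and let $K_e$ be the compositum of the decomposition fields of the wild places in $K_\infty/K$. If $K_e$ satisfies Leopoldt's conjecture, then $\wK=K_\infty$, and $\C(K_\infty)$ is finite if and only if $\wCl_K$ capitulates in $K_\infty$.
\end{Sco}

\begin{proof}
The hypothesis gives $\wK=K_\infty$ and the finiteness of $\C(K_\infty)/\omega_e\C(K_\infty)$. So no height-one prime of the support contains $\omega_e$. The kernel of $\C(K_\infty)\to\C'(K_\infty)$, being killed by $\omega_e$, is finite. Every height-one prime of the support satisfies the hypothesis of Lemma \ref{control}, so the proof of Proposition \ref{cap} applies.
\end{proof}

\section{Study of the zeros of finite order}\label{zeros}

In this section $Z\supset K_\infty$ is an extension satisfying (Dec), with group $G\simeq\Zl^d$, and $\Lambda=\Lambda_Z$. We write $\fg=\Ql\otimes_{\Zl} G$ additively. Let $\fd_v\subset\fg$ be the span of $D_v$. The $\fd_v$ span $\fg$. Call a linear form on $\fg$ \emph{regular} if it is non-zero on every $\fd_v$. For $\emptyset\ne A\subset S$ put
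$$\fd_A=\sum_{v\in A}\fd_v,\qquad\rho(A)=\dim\fd_A,\qquad\rho^*(A)=\max_{\varphi\text{ regular}}\ \dim\sum_{v\in A}(\fd_v\cap\Ker\varphi)\ \le\ \rho(A)-1.$$
The maximum is attained on a non-empty Zariski-open set of forms.

\emph{We suppose given a height-one prime $\fp\in\Supp\C'(Z)$ on which a character $\theta$ of finite order of $G$ vanishes.}

Put $R=\Lambda/\fp$. For a closed subgroup $G'$, let $I(G')$ be the ideal generated by the $g-1$ with $g\in G'$. As $I(D_v)$ has height at least $2$, Lemma \ref{control} provides a cocycle $z$ on $\GG=\Gal(Z^{cd}/K)$. We may change it by a coboundary. Choose a decomposition group in $\GG$ for each $v\in S$, and identify it with $D_v$. The restriction of $z$ to it has the form
$$z_v(g)=(\kappa(g)-1)\,\xi_v,\qquad\xi_v\in\Frac R.$$
Let $N\neq0$ be the finitely generated $R$-module spanned by the values of $z$.

\subsection{Propagation of zeros along subtori}

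For a subspace $\fa\subset\fg$, the group $G_\fa=G\cap\fa$ is a direct factor of $G$. The kernel of $\theta$ on $\Zl[[G_\fa]]$ generates a prime $\fq(\fa)$ of $\Lambda$, of height $\dim\fa$. If a closed subgroup $G'\subset G_\fa\cap\Ker\theta$ spans $\fb$, then
\begin{equation}\label{local}
I(G')\,\Lambda_{\fq(\fa)}=\fq(\fb)\,\Lambda_{\fq(\fa)},
\end{equation}
because the localization of $\Zl[G_\fb/G']$ at the kernel of $\theta$ is a field.

Call $\fa$ \emph{special} if $\fp\subset\fq(\fa)$. By hypothesis $\fg$ is special. Put
$$A(\fa)=\{v\in S\mid I(D_v)\subset\fq(\fa)\}=\{v\in S\mid\fd_v\subset\fa,\ \theta(D_v)=1\}.$$

\begin{Lem}\label{descent}
Let $\fa$ be special. Suppose that $N_{\fq(\fa)}$ is generated by elements $z_{v_i}(g_i)$ with $g_i\in D_{v_i}\cap G_\fa\cap\Ker\theta$, and that the span $\fb$ of the $g_i$ contains no $\fd_v$. Then, for some $v$, the space $\fb+\fd_v$ is special, is contained in $\fa$, and has dimension $\dim\fb+1$.
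\end{Lem}

\begin{proof}
Let $\fr\subset\fq(\fa)$ be a prime minimal over $\fp+\fq(\fb)$. As $\fp$ is principal, \eqref{local} and Krull's theorem show that $\fr$ has height at most $\dim\fb+1$.

If $\fr$ contained none of the $I(D_{v_i})$, every $\xi_{v_i}$ would lie in $N_\fr$. Since $g_i-1\in\fr$, we would get $N_\fr=\fr N_\fr$, contradicting Nakayama's lemma. So $I(D_v)\subset\fr$ for some $v$. Then $v\in A(\fa)$, and \eqref{local} gives $\fq(\fb+\fd_v)\subset\fr$. The prime on the left has height at least $\dim\fb+1$. Hence it equals $\fr$, and it contains $\fp$.
\end{proof}

Call $Z$ \emph{saturated} if every $\varphi\in L(K)$ whose wild components factor through the $D_v$ factors through $G$. Clearly $\wK$ is saturated.

\begin{Lem}\label{first}
Assume that $\theta=1$ and that $Z$ is saturated. Let $g_i\in\fd_{v_i}$, for $1\le i\le d-1$, span a hyperplane containing no $\fd_v$. Let $w$ be one of the $v_i$, and let $\fb$ be the span of the $g_i$ with $v_i\ne w$. Then, for some $v$, the space $\fa=\fb+\fd_v$ is special of dimension $\dim\fb+1$, and $w\notin A(\fa)$.
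\end{Lem}

\begin{proof}
Scale the $g_i$ so that $g_i\in D_{v_i}$, and normalize $z$ so that $\xi_w=0$. With $\fq=\fq(\fg)$, the reduction $\GG\to N_\fq/\fq N_\fq$ of $z$ is a homomorphism to a $\Ql$-vector space. By saturation it factors through $\fg$. It vanishes on $\fd_w$, and $\fg=\fb+\fd_w$. So the $z_{v_i}(g_i)$ with $v_i\ne w$ generate $N_\fq$, and Lemma \ref{descent} applies. Finally, $\fa$ meets the given hyperplane in $\fb$, so it contains no $g_i$ with $v_i=w$.
\end{proof}

\subsection{Relations among logarithms at torsion points}

Let $\chi\ne1$ be a character of finite order of $G$, and $F$ the field it cuts out. Let $B$ be a set of wild places that split completely in $F$, and choose an embedding $F\subset K_v$ for each $v\in B$. Let $\E_B(\chi)$ be the $\chi$-eigenspace of $\Qb\otimes E_{F,B}$, where $E_{F,B}$ is the group of elements of $F$ that are units outside $B$. By Dirichlet's theorem it has dimension $r_1+r_2+|B|$. Viewing forms on $\fd_v$ as functions on $K_v^\times$, put
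$$\W_B(\chi)=\Big\{(\psi_v)\in\bigoplus_{v\in B}\Hom(\fd_v,\Qlb)\ \Big|\ \sum_{v\in B}\psi_v(x)=0\ \text{ for all }x\in\E_B(\chi)\Big\}.$$
Its dimension does not depend on the chosen embeddings.

\begin{Prop}\label{key}
Let $\fa$ be a minimal special subspace, and assume that $\theta\ne1$ or $\fa\ne\fg$. Let $\varphi_0:G\to\Zl$ be a homomorphism that vanishes on $\fa$, but on no $\fd_v\not\subset\fa$. Put $\chi=\theta\zeta^{\varphi_0}$, where $\zeta$ is a root of unity of sufficiently large $\ell$-power order. Then $A=A(\fa)$ is non-empty, and one of the following holds:
\begin{itemize}
\item[(a)] $\dim\W_A(\chi)\ge\rho(A)-1$;
\item[(b)] the Gross--Kuz'min conjecture fails for $F$, and $\dim\W_B(\chi)>\rho^*(B)$ for some non-empty $B\subset A$.
\end{itemize}
In both cases, $\dim\W_B(\chi)\ge\rho^*(B)$ for some non-empty $B\subset A$.
\end{Prop}

\begin{proof}
For $\zeta$ of large order, $\chi$ is non-trivial, agrees with $\theta$ on $G_\fa$, and is trivial on $D_v$ exactly when $v\in A$. Its kernel $\fq$ in $\Lambda$ contains $\fq(\fa)$ and has residue field $E=\Ql(\chi)$. Choose $t\in\GG$ with $\chi(t)\neq1$, and normalize $z$ so that $z(t)=0$. Let $\bar z$ be its reduction in $\bar N=N_\fq/\fq N_\fq\ne0$.

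On $G_F$, the map $\bar z$ is a homomorphism, and $\bar z(sys^{-1})=\chi(s)\bar z(y)$ for $s\in G_K$ and $y\in G_F$. By \eqref{comm}, $\bar z(G_F)$ spans $\bar N$. For $v\notin A$ we have $\xi_v\in N_\fq$, so $\bar z$ is trivial at the places of $F$ above $v$. The class group of $F$ being finite, $\bar N$ is spanned by the images of the linear maps $\bar z_v:\fd_v\to\bar N$, for $v\in A$.

The dual $W$ of $\bar N$ is thus a subspace of $\bigoplus_{v\in A}\Hom(\fd_v,E)$, and $A\ne\emptyset$. Let $W_B$ consist of the elements of $W$ supported on $B$. Such an element defines a character $\psi$ of $G_F$. In the reciprocity law for $\psi$ and $x\in\E_B(\chi)$, each place of $F$ above $v\in B$ contributes $\psi_v(x)$, by equivariance. Hence $\dim_EW_B\le\dim\W_B(\chi)$.

\emph{First case: for some regular $\varphi$, the spaces $\bar z_v(\fd_v\cap\Ker\varphi)$, $v\in A$, span $\bar N$.} Choose $\dim W$ elements $g_i\in D_{v_i}\cap\Ker\varphi$, with $v_i\in A$, whose images form a basis. The $z_{v_i}(g_i)$ generate $N_\fq$, hence also $N_{\fq(\fa)}$. Lemma \ref{descent} and the minimality of $\fa$ give $\rho(A)\le\dim\fa\le\dim W+1$. This is (a).

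\emph{Second case: for every regular $\varphi$, the vectors $\varphi_v$, $v\in A$, are linearly dependent modulo $W$.} Taking $\varphi=\lambda$, we get a non-zero character of $G_F$ that is locally a multiple of the cyclotomic one. It is not globally such a multiple, since $\chi\ne1$. So the Gross--Kuz'min conjecture fails for $F$.

By Zariski density there are polynomials $P_v$ over $E$, not all zero, such that $(P_v(\varphi)\varphi_v)_v\in W$ identically in $\varphi$. Let $B=\{v\mid P_v\ne0\}$. Fix a regular $\varphi$ that attains $\rho^*(B)$ and satisfies $P_v(\varphi)\ne0$ for all $v\in B$. Differentiating in any direction $\varphi'$ gives
$$\big(P_v(\varphi)\,\varphi'_v+(\partial_{\varphi'}P_v)(\varphi)\,\varphi_v\big)_v\in W_B.$$
Now restrict the elements of $W_B$ to $\bigoplus_{v\in B}(\fd_v\cap\Ker\varphi)$. As $\varphi'$ varies, the displayed elements give a space of dimension $\rho^*(B)$. The non-zero element $(P_v(\varphi)\varphi_v)_v$ restricts to zero. This is (b).
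\end{proof}

\subsection{Results from transcendence theory}

We use two theorems, both recalled in \cite{Ma}, \S2.
\begin{itemize}
\item[(B)] (Brumer \cite{Br}.) The kernel of the $\Qb$-linear map $\log:\Qb\otimes_\ZZ\Qb^\times\to\Qlb$ is the line spanned by $1\otimes\ell$.
\item[(WR)] (Waldschmidt \cite{Wa}; Roy \cite{Ro}, Cor.~1.) Let the entries of a $p\times q$ matrix be $\Qb$-linear combinations of $\ell$-adic logarithms of algebraic numbers. If the $pq$ entries are linearly independent over $\Qb$, the rank is at least $pq/(p+q)$.
\end{itemize}

Let $V_\chi$ be the representation of $G_\QQ$ induced from $\chi$. It has a basis $e_\sigma=\tau_\sigma\otimes1$, where $\tau_\sigma\in G_\QQ$ extends $\sigma\in\Sigma$. Changing the $\tau_\sigma$ only rescales this basis. For $\sigma\in\Sigma_v$ with $v\in B$, we take $\tau_\sigma$ to agree on $F$ with $F\subset K_v\xrightarrow{\sigma}\Qlb$.

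Each $x\in\E_B(\chi)$ defines an equivariant map $V_\chi\to\Qb\otimes\Qb^\times$, $e_\sigma\mapsto\tau_\sigma x$. Let $\Ann_B(\chi)$ be the space of $a\in V_\chi\otimes\Qlb$ supported on $\Sigma_B$ such that $\sum a_\sigma\log\tau_\sigma x=0$ for all $x\in\E_\emptyset(\chi)$.

\begin{Lem}\label{brumer}
For $B\ne\emptyset$, one has $\dim\W_B(\chi)\le\dim\Ann_B(\chi)<|\Sigma_B|$.
\end{Lem}

\begin{proof}
Restriction to local units maps $\W_B(\chi)$ to $\Ann_B(\chi)$. It is injective because the valuation map $\E_B(\chi)\to\Qb^B$ is surjective. For $x\ne0$ in $\E_\emptyset(\chi)$, (B) gives $\log\tau_\sigma x\ne0$, whence the strict inequality.
\end{proof}

\section{Study of the CM case}

Here $K$ is a CM field of degree $2r$, and a bar denotes its complex conjugation. A wild place is \emph{fixed} if $\bar v=v$, and \emph{free} otherwise. Let $m_v$ be the local degree of the place of $K^+$ below $v$. Let $m(A)$ be the sum of the local degrees of the distinct places of $K^+$ below $A$.

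We have $L(K)=L^+\oplus L^-$, where $L^+=L(K^+)$ has dimension at most $r$. Under \eqref{coord}, $L^-$ corresponds to the space of all vectors with $a_{\bar\sigma}=-a_\sigma$. A minus character unramified at a fixed place is trivial there.

Let $Z$ be the field cut out by those $\varphi\in L(K)$ whose plus part is a multiple of $\lambda_v$ at each fixed place $v$. It contains $K_\infty$. It is saturated, being defined by local conditions. With the notation of \S\ref{zeros}, $\fg=\fg^+\oplus\fg^-$.

Let $\fin_v=\fin_{\bar v}$ be the projection to $\fg^-$ of the inertia subspace at $v$. It has dimension $m_v$, and $\fg^-$ is the direct sum of these spaces, one for each wild place of $K^+$. For fixed $v$, the space $\fd_v$ is the sum of $\fin_v$ and a line of $\fg^+$ on which $\lambda\ne0$.

\subsection{Ranks of decomposition groups}

A \emph{type} is a set $\Phi$ consisting of one place from each pair of conjugate free places. Put $\epsilon_v=1$, $-1$ or $0$ according as $v\in\Phi$, $v\in\bar\Phi$ or $v$ is fixed. Let $\varphi_\Phi$ be the sum of $\lambda$ and the minus character that equals $\epsilon_v\lambda_v$ on the units of each $K_v$. It is ramified at the wild places outside $\bar\Phi$ and unramified at $\bar\Phi$. At a fixed place it equals $\lambda_v$.

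\begin{Lem}\label{rankCM}
Let $\emptyset\ne A\subset S$.
\begin{itemize}
\item[(i)] The form $\varphi_\Phi$ is regular.
\item[(ii)] If $A$ contains no pair of conjugate free places, then $\rho(A)-1\ge\rho^*(A)\ge m(A)$. In particular $Z$ and $\wK$ satisfy {\rm(Dec)}.
\item[(iii)] The projection of $\fd_A$ to $\fg^-$ has dimension at least $m(A)$. The inequality is strict if $A$ contains a free place and $m(A)<r$.
\end{itemize}
\end{Lem}

\begin{proof}
For a free place $v$, let $\pi$ generate a positive power of the corresponding prime ideal.

(i) Let $v\in\bar\Phi$. By reciprocity, $\varphi_{\Phi,v}(\pi)$ is a non-zero multiple of the logarithm of $\prod_{u\in S}\prod_{\sigma\in\Sigma_u}(\sigma\pi)^{1+\epsilon_u}$. This algebraic integer is a unit of $\Qlb$, since the exponent vanishes for $u=v$. It is not a global unit, so its logarithm is non-zero.

(ii) Choose $\Phi$ so that the free places of $A$ lie in $\bar\Phi$. For each $v\in A$, the projection of $\fd_v\cap\Ker\varphi_\Phi$ to $\fg^-$ then contains $\fin_v$.

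(iii) The projection contains $\sum_{v\in A}\fin_v$. If $v\in A$ is free and $\sigma\notin\Sigma_{A\cup\bar A}$, the minus character with coordinates $e_\sigma-e_{\bar\sigma}$ vanishes on this sum. Its value on $\pi\in K_v^\times$ is $-\log\sigma(\pi/\bar\pi)\ne0$.
\end{proof}

\subsection{Non-vanishing of the characteristic series}

\begin{Th}\label{zeroCM}
Let $K$ be a CM field and $\theta$ a character of finite order of $\Gal(Z/K)$. The characteristic series of $\C(\wK)$ does not vanish at $\theta$ in either of the following cases:
\begin{itemize}
\item[(i)] the set of wild places at which $\theta$ is trivial is disjoint from its conjugate;
\item[(ii)] $\theta=1$, and $K^+$ satisfies the Gross--Kuz'min conjecture.
\end{itemize}
\end{Th}

\begin{proof}
Suppose that a prime factor of the series vanishes at $\theta$. Its image in $\Lambda_Z$ lies in a height-one prime $\fp\subset\Ker\theta$. By Lemma \ref{control}(i), $\fp\in\Supp\C'(Z)$. We are in the situation of \S\ref{zeros}.

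For any non-empty $B$ with $B\cap\bar B=\emptyset$, Lemmas \ref{brumer} and \ref{rankCM} give
\begin{equation}\label{free}
\dim\W_B(\chi)<|\Sigma_B|=m(B)\le\rho^*(B).
\end{equation}
In case (i) we have $\theta\neq1$, and \eqref{free} contradicts Proposition \ref{key}. We treat case (ii) in three steps.\smallskip

\emph{Step 1: choice of multiplicities.} Fix a type $\Phi$. For $v\in\Phi$, let $\fh_v$ be the kernel of $\lambda$ on the projection of $\fd_v$ to $\fg^+$. It has dimension at most $m_v$. A form on $\fg^+$ vanishing on all the $\fh_v$ is a multiple of $\lambda_v$ at every wild place. By the Gross--Kuz'min conjecture for $K^+$, the $\fh_v$ therefore span $\fg^+\cap\Ker\lambda$.

Extract a basis of this space, with $k_v\le m_v$ vectors taken from $\fh_v$. For $v\notin\Phi$ put $k_v=m_v$. Writing $k(A)=\sum_{v\in A}k_v$, we have
$$k(\Phi)=\dim\fg^+-1<r,\qquad k(S)=d-1.$$
Let $w$ be a fixed place if there is one. Otherwise the first inequality allows us to choose $w\in\bar\Phi$ with $k_{\bar w}<m_w$. In both cases $k_w\ge1$. We claim:
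\begin{itemize}
\item[$(*)$] \emph{For $A\ne\emptyset$, one has $k(A)+1\le\rho(A)$. If equality holds and $w\notin A$, then either $A\cap\bar A=\emptyset$ or all places of $A$ are fixed.}
\end{itemize}
Put $C=A\cap\bar A$. Counting over the places of $K^+$ gives
\begin{equation}\label{count}
k(A)\le m(A)+k(C\cap\Phi).
\end{equation}
If $C=\emptyset$, the claim follows from Lemma \ref{rankCM}(ii). If $C\ne\emptyset$, the space $\fd_C$ is stable under conjugation, so $\dim(\fd_A\cap\fg^+)\ge1+k(C\cap\Phi)$. Together with Lemma \ref{rankCM}(iii), this gives the inequality.

Suppose now that $C\neq\emptyset$, that equality holds, and that $w\notin A$. Then $\bar w\notin A$, for otherwise \eqref{count} would be strict. Thus $m(A)<r$, and Lemma \ref{rankCM}(iii) shows that $A$ has no free place.\smallskip

\emph{Step 2: a generic special subspace.} List the wild places as $v_1,\dots,v_{d-1}$, with $v$ repeated $k_v$ times. Let $\Omega\subset\prod_i\fd_{v_i}$ be the Zariski-open set of families $g=(g_i)$ that span a hyperplane containing no $\fd_v$.

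Rado's theorem \cite{Ra} says that a finite family of subspaces has linearly independent representatives as soon as any $j$ members span a space of dimension at least $j$. By $(*)$ it applies to $(\fd_{v_1},\dots,\fd_{v_{d-1}},\fd_v)$ for each $v$. So $\Omega$ is a finite intersection of non-empty open sets, and is non-empty.

For a proper subfield $K'$ of $K$, let $\fn_{K'}\subset\fg$ be the common kernel of those forms on $\fg$ that are restrictions of elements of $L(K')$. Let $\mathcal N$ be the finite family consisting of $0$, the $\fd_u$ and the $\fn_{K'}$. Let $\fb(g)$ be the span of the $g_i$ with $v_i\ne w$. Choose $g\in\Omega$ at which all the functions $\dim(\fb(g)+\fd_v+\fn)$, for $v\in S$ and $\fn\in\mathcal N$, are maximal.

Lemma \ref{first} gives a special space $\fa=\fb(g)+\fd_v$ of dimension $\dim\fb(g)+1$. The set $A=A(\fa)$ contains $v$ but not $w$. Choose $t\in\fd_v$ outside $\fb(g)$. We claim:
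\begin{itemize}
\item[$(**)$] \emph{If $\fn\in\mathcal N$ lies in $\fa$, then it lies in the span of $t$ and the $g_i$ with $v_i\in A$. In particular $\fn\subset\fd_A$.}
\end{itemize}
By maximality, for every $g'\in\Omega$ the space $\fb(g')+\fd_v$ has the same dimension as $\fa$ and contains $\fn$. Let $x=x_0t+\sum_{v_i\neq w} x_ig_i$ be in $\fn$, with $x_j\ne0$ for some $j\geq1$. Given $y\in\fd_{v_j}$ close to $0$, replace $g_j$ by $g_j+y$ to obtain $g'\in\Omega$. The space $\fb(g')+\fd_v$ contains $x$, $t$ and the other $g_i$ in the sum, hence also $g_j$. So it equals $\fa$, and $y\in\fa$. Thus $\fd_{v_j}\subset\fa$, which proves $(**)$.

Taking $\fn=\fd_u$ for $u\in A$, we obtain $\rho(A)\le k(A)+1$. So we are in the equality case of $(*)$.\smallskip

\emph{Step 3: conclusion.} Let $\fa'\subset\fa$ be a minimal special subspace. Then $\fa'\ne\fg$ and $A(\fa')\subset A$. If $A\cap\bar A=\emptyset$, then \eqref{free} again contradicts Proposition \ref{key}. So all places of $A$ are fixed. Then $w$ is fixed too, and $m(A)<r$.

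For $\sigma\in\Sigma_w$, the minus character $e_\sigma-e_{\bar\sigma}$ vanishes on $\fd_A$. For a proper subfield $K'$, its coordinates are not constant on the fibres of $\Sigma\to\Hom(K',\Qb)$, so it does not vanish on $\fn_{K'}$. By $(**)$, no $\fn_{K'}$ lies in $\fa$. We may therefore choose the form $\varphi_0$ of Proposition \ref{key}, for $\fa'$, so that it comes from no proper subfield.

Let $M$ be the normal closure of $K$. Restriction identifies $L(K')$ with $L(M)^{\Gal(M/K')}$ for every $K'\subset K$. So the stabilizer in $G_\QQ$ of $\varphi_0|_{G_M}$ is exactly $G_K$. For $\zeta$ of large order, the restriction of $\chi=\zeta^{\varphi_0}$ to $G_M$ thus has $2r$ distinct conjugates, and $V_\chi$ is irreducible.

Let $\emptyset\ne B\subset A(\fa')$, and put $b=|B|$ and $m=m(B)$, so that $b\le m<r$. The space $\bigoplus_{v\in B}\Hom(\fd_v,\Qlb)$ has a basis of $m+b$ forms: the $\sum_{\sigma\in\Sigma_v}\log\circ\,\sigma$ for $v\in B$, and the $\log\circ\,\sigma-\log\circ\,\bar\sigma$ for the conjugate pairs in $\Sigma_B$. Evaluating them on a basis of $\E_B(\chi)$ gives an $(m+b)\times(r+b)$ matrix whose left kernel is $\W_B(\chi)$.

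As $V_\chi$ is irreducible and non-trivial, the evaluation map $V_\chi\otimes\E_B(\chi)\to\Qb\otimes\Qb^\times$ is injective, and its image does not contain $1\otimes\ell$. By (B), the entries of the matrix are linearly independent over $\Qb$. By (WR), its rank is at least
$$\frac{(m+b)(r+b)}{(m+b)+(r+b)}>\frac{m+b}2\ge b.$$
Hence $\dim\W_B(\chi)<m\le\rho^*(B)$ for all such $B$, contradicting Proposition \ref{key}.
\end{proof}

\subsection{The capitulation criterion}

\begin{Th}[Logarithmic criterion, CM case]\label{critCM}
Let $K$ be a CM field whose wild places do not split in $K_\infty/K$. If $\wCl_K$ capitulates in $K_\infty$, then $\C(\wK)$ is pseudo-null.
\end{Th}

\begin{proof}
By Proposition \ref{reduction}, the Gross--Kuz'min conjecture holds for $K$, hence for $K^+$, and every prime factor of the characteristic series vanishes at the trivial character. By Theorem \ref{zeroCM}(ii) there is no such factor.
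\end{proof}

\begin{Cor}
Let $\ell$ be odd, and let $K$ be a CM field whose wild places do not split in $K_\infty/K$. Assume that $\wCl{}^-_K=1$, which holds for instance if $\ell\nmid h_K^-$ and no wild place splits in $K/K^+$. Then Greenberg's conjecture for $K^+$ implies the generalized conjecture for $K$.
\end{Cor}

\begin{proof}
By Nakayama's lemma $\C'(K_\infty)=\C'(K^+_\infty)$. This module is finite, so $\wCl_K$ capitulates. For the instance given, note that a locally cyclotomic minus character is trivial at every fixed place.
\end{proof}

\Example Greenberg's conjecture has been verified at $\ell=3$ for all real quadratic fields of discriminant less than $10^5$ \cite{MPS}. So the generalized conjecture holds at $3$ for every CM quadratic extension $K$ of one of them with $\wCl{}^-_K=1$.

\subsection{A criterion in the real subfield}

\begin{Th}\label{plus}
Let $\ell$ be odd, and let $K$ be a CM field whose wild places are totally ramified in $K_\infty/K$. If $\ell\nmid h_K^-$ and $\wCl_{K^+}=1$, then $\C(\wK)$ is pseudo-null.
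\end{Th}

\begin{proof}
Let $K_\Phi\subset Z$ be the $\Zl$-extension cut out by $\varphi_\Phi$. We show, by averaging over the types, that $\C'(K_\Phi)=1$ for some $\Phi$.

By total ramification, the $\ell$-group of $\ell$-classes of $K^+$ is a quotient of $\wCl_{K^+}$. So this group is trivial, and so is that of $K$. Hence a character of $G_K$ with values in $\Ql/\Zl$, unramified outside $S$, is determined by its wild components.

Since $\ell\nmid 2h_K^-$, there is an integer $h$ prime to $\ell$ and, for each free $v$, an element $x_v$ with divisor $h(v-\bar v)$ such that $x_{\bar v}=\bar x_v=x_v^{-1}$. Note that $\lambda_{\bar u}(x_v)=-\lambda_u(x_v)$.

Consider a character with values in $\Ql$ or $\Fl$, unramified outside $S$, whose wild components are
\begin{equation}\label{shape}
(1+\epsilon_v)c_v\lambda_v+b_v\ord_v,\qquad\text{with }c_{\bar v}=c_v,\text{ and }b_v=0\text{ for fixed }v.
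\end{equation}
Reciprocity at $x_v$ gives
\begin{equation}\label{minus}
h(b_{\bar v}-b_v)=\sum_u\epsilon_uc_u\lambda_u(x_v).
\end{equation}
The character $\varphi_\Phi$ has this shape, with $c_v=1$ and $b_v=\beta_v=-\beta_{\bar v}$. So $-2h\beta_v=\sum_u\epsilon_u\lambda_u(x_v)$, and $\beta_v\in\Zl$. It follows that $\varphi_\Phi$ has image $\Zl$, and that the wild places outside $\bar\Phi$ are totally ramified in $K_\Phi$.

Now let $\psi$ be an $\Fl$-valued character of $\Gal(K_\Phi^{cd}/K)$. It is unramified at $\bar\Phi$, and $\psi_v=c_v\varphi_{\Phi,v}$ modulo $\ell$ at the other wild places. So it has the shape \eqref{shape}, with $b_v=c_v\beta_v$ for $v\in\Phi$. Using \eqref{minus} we get
\begin{equation}\label{sum}
h(b_v+b_{\bar v})=\sum_u\epsilon_v\epsilon_u\lambda_u(x_v)\,(c_u-c_v)
\end{equation}
for $v\in\Phi$. Both sides are invariant under $v\mapsto\bar v$, so this holds for every free $v$. Reciprocity at an $\ell$-unit $x$ of $K^+$ then reads
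\begin{equation}\label{system}
\sum_{v\in S}c_v\lambda_v(x)+\frac1{2h}\sum_{u,v\text{ free}}\epsilon_u\epsilon_v\ord_v(x)\lambda_u(x_v)\,(c_u-c_v)=0.
\end{equation}

View $c$ as an element of the space $T$ of $\Fl$-valued functions on the wild places of $K^+$, modulo constants. The forms $c\mapsto\sum_vc_v\lambda_v(x)$ span the dual of $T$. Indeed, by class field theory a function killed by all of them defines a locally cyclotomic character of $K^+$, so it is constant because $\wCl_{K^+}=1$. Choose elements $x$ giving a basis of the dual. Let $\Delta_0\ne0$ be the determinant of this basis, and $\Delta_\Phi$ that of the corresponding equations \eqref{system}.

Expand $\Delta_\Phi$ by multilinearity. In a non-zero term, the forms $c_u-c_v$ that occur are linearly independent. They are therefore the edges of a forest on the wild places of $K^+$. The term depends on $\Phi$ only through the product of the $\epsilon_u\epsilon_v$ over these edges. A forest with at least one edge has a leaf, and switching the type at that leaf changes the sign of the term. Hence
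$$\sum_\Phi\Delta_\Phi=2^{|\Phi|}\Delta_0\ne0.$$

Choose $\Phi$ with $\Delta_\Phi\ne0$. Then $c$ is constant. After subtracting a multiple of $\varphi_\Phi$ from $\psi$, we have $c=0$, and \eqref{minus} and \eqref{sum} give $b=0$. Thus $\psi=0$. So the pro-$\ell$-group $\Gal(K_\Phi^{cd}/K)$ is procyclic, and $\C'(K_\Phi)=1$.

Finally, let $f$ be a prime factor of the characteristic series of $\C(\wK)$. Its image in $\Lambda_{K_\Phi}$ lies in a height-one prime. By Lemma \ref{control}(i), the character $\theta$ of this prime must be trivial on some wild decomposition group. That group is open in $\Gal(K_\Phi/K)$, as $\varphi_\Phi$ is regular. So $\theta$ is a character of finite order, in characteristic $0$, at which $f$ vanishes. Either $\theta=1$, or the wild places at which it is trivial all lie in $\bar\Phi$. Both cases contradict Theorem \ref{zeroCM}.
\end{proof}

\Remark The converse of Theorem \ref{critCM} fails for $K=\QQ(\sqrt{-3})$ and $\ell=13$. The generalized conjecture holds there by \cite{Mi} or Theorem \ref{plus}. But $\pi=(5+3\sqrt{-3})/2$ satisfies $\pi\equiv70$ and $\pi^2\equiv-1$ modulo $\bar\pi^2$. By Gold's criterion \cite{Go}, $\C(K_\infty)$ has $\Zl$-rank at least $2$, whereas its wild submodule has rank at most $1$. So $\C'(K_\infty)$ is infinite, and $\wCl_K$ does not capitulate.

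\section{Study of the general case}

We now assume (AI). The rank of a matrix of $\Qb$-linear forms in $\QQ$-independent logarithms is then the maximal rank of its specializations.

It is classical that the Leopoldt and Gross--Kuz'min conjectures follow for all number fields (cf.~\cite{J1}). For the first, one specializes the logarithm of a unit to its archimedean logarithm. For the second, one specializes $\log x$ to the $\ell$-adic valuation of $x$ minus the mean valuation of its conjugates.

In the next subsection $K$ is \emph{neither totally real nor CM}, and $Z=\wK$.

\subsection{Generic ranks}

Let $L_0$ be the subspace of \eqref{coord} defined by $\sum a_\sigma=0$. Let $\alpha(A)$ be the dimension of the space of vectors of $L_0$ supported on $\Sigma_A$.

We describe these spaces by a generic element of a group algebra, in the manner of \cite{EKW,J1}. Let $M/\QQ$ be a finite Galois extension, with group $\Delta$, containing the field cut out by $\chi$. Let $\iota$ be the complex conjugation, $E_M$ the unit group, and $q\ne\ell$ a prime. By Minkowski's theorem there is an $\eta\in E_M\,q^\ZZ$, fixed by $\iota$, whose conjugates $s\eta$, for $s\in\Delta/\langle\iota\rangle$, form a basis of $\QQ\otimes E_M\,q^\ZZ$. Put
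$$\Theta=\sum_{s\in\Delta}\log(s\eta)\,s^{-1}=(1+\iota)\sum_{s\in\Delta/\langle\iota\rangle}\log(s\eta)\,s^{-1}.$$
By (AI), this is a generic element of the right ideal generated by $1+\iota$.

The equivariant maps $V_\chi\to\Qb\otimes E_M\,q^\ZZ$ are the maps $a\mapsto\sum_su(s^{-1}a)\otimes s\eta$, with $u$ a linear form on $V_\chi$. The logarithm of this value is $u(\Theta a)$. So for $\chi\ne1$, the space $\Ann_A(\chi)$ is the kernel of $\Theta$ on the vectors supported on $\Sigma_A$. For $\chi=1$, the kernel of $\Theta$ is $L_0$.

\begin{Lem}\label{semi}
Let $\varphi_0:G\to\Zl$ be non-zero and vanish on $\fd_A$. For all but finitely many $\ell$-power roots of unity $\zeta$, one has $\dim\Ann_A(\zeta^{\varphi_0})\le\alpha(A)$.
\end{Lem}

\begin{proof}
Choose $\Theta_0\in(1+\iota)\ZZ[G_\QQ]$ whose kernel on the vectors of $V_1$ supported on $\Sigma_A$ has dimension $\alpha(A)$. Fix the $\tau_\sigma$. The matrix of $\Theta_0$ on $V_{\zeta^{\varphi_0}}$ is then the value at $\zeta-1$ of a matrix of power series over $\Zl$. A minor that is non-zero for $\zeta=1$ vanishes for only finitely many $\zeta$. Finally, for each $\zeta$, the element $\Theta_0$ is a specialization of $\Theta$.
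\end{proof}

\begin{Lem}\label{rankAI}
For $\emptyset\ne A\ne S$, one has $\rho(A)\ge\alpha(A)+2$. Moreover $\wK$ satisfies {\rm(Dec)}.
\end{Lem}

\begin{proof}
The second assertion follows from the first and from $\rho(S)=d\ge r_2+1\ge2$.

Suppose first that $\Sigma_A=\Sigma_v=\{\sigma_0\}$, so that $\alpha(A)=0$. As $d\geq2$, the space \eqref{coord} contains a vector $a\neq0$ with $a_{\sigma_0}=0$, whose coordinates lie in the field generated by logarithms of units. Let $\pi$ generate a power of $v$. Among its conjugates only $\sigma_0\pi$ is a non-unit of $\Qlb$. By Galois conjugation, the $\sigma\pi$ with $\sigma\ne\sigma_0$ are multiplicatively independent modulo global units and powers of $\ell$. So (AI) gives $\sum a_\sigma\log\sigma\pi\neq0$. By reciprocity, the character $a$ is unramified and non-trivial at $v$. As $\lambda$ is ramified at $v$, we get $\rho(A)\ge2$.

Now let $|\Sigma_A|\ge2$, and suppose that $\rho(A)\le\alpha(A)+1$. The projection of \eqref{coord} to the coordinates $\Sigma_A$ has dimension at most $\rho(A)$. It contains the constant vector and the vectors of $L_0$ supported on $\Sigma_A$, so it is spanned by them. Let $\Pi$ be the orthogonal projector of $\RR^\Sigma$ onto the space $U$ of sum-zero vectors supported on $\Sigma_A$. It is rational, and we have just shown that $\Pi L_0\subset L_0$.

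The pair of maps $(\Theta,\Theta\Pi)$ on $V_1$ thus has the same rank as $\Theta$, which is at most the rank of $1+\iota$. Specialize $\Theta$ to $(1+\iota)y^{-1}$, with $y\in\RR[\Delta]^\times$. We find that $\Pi$ preserves the kernel of this operator, that is,
$$(1+\iota)\,y^{-1}\Pi\,y\,(1-\iota)=0.$$
Taking $y=1$ and transposing, we see that $\Pi$ commutes with $\iota$. Take next $y=1+ts$, with $s\in\Delta$, and differentiate at $t=0$. This shows that $\Pi$ commutes with every $(1+\iota)s(1-\iota)$ and, by transposition, with every $(1-\iota)s(1+\iota)$.

The non-unital algebra $J$ generated by these elements is a two-sided ideal of $\RR[\Delta]$, modulo which $\iota$ is central. So $J$ contains $\iota-\iota'$ for every conjugate $\iota'$ of $\iota$. The space $JU$ is $\Delta$-stable and contained in $U$. It is zero, because $\Delta$ is transitive on $\Sigma$ and $\Sigma_A\ne\Sigma$.

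Hence all complex conjugations agree on $e_\sigma-e_{\sigma'}$ for $\sigma\neq\sigma'$ in $\Sigma_A$. So they agree on $\sigma$ and, by conjugation, on all of $\Sigma$. Then $K$ is totally real or CM, contrary to hypothesis.
\end{proof}

\subsection{The capitulation criterion}

\begin{Th}[Logarithmic criterion, general case]\label{critAI}
Assume {\rm(AI)}, and let $K$ be any number field. The characteristic series of $\C(\wK)$ has non-zero constant term. If no wild place splits in $K_\infty/K$ and $\wCl_K$ capitulates in $K_\infty$, then $\C(\wK)$ is pseudo-null.
\end{Th}

\begin{proof}
For totally real fields, this follows from Scholium \ref{real} and its proof. For CM fields, it follows from Theorems \ref{zeroCM} and \ref{critCM}. For the other fields, Proposition \ref{reduction} shows that it suffices to prove the first assertion.

Suppose it false, and apply \S\ref{zeros} with $Z=\wK$ and $\theta=1$. By the Gross--Kuz'min conjecture, $\Ker\lambda$ has a basis taken from the spaces $\fd_v\cap\Ker\lambda$. By Lemma \ref{first} there is a special subspace other than $\fg$. Let $\fa$ be a minimal one, so that $A=A(\fa)\ne S$.

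Case (b) of Proposition \ref{key} is excluded by (AI). For $\zeta$ of large order, Lemmas \ref{brumer}, \ref{semi} and \ref{rankAI} give
$$\dim\W_A(\chi)\le\dim\Ann_A(\chi)\le\alpha(A)\le\rho(A)-2,$$
which excludes case (a).
\end{proof}

\begin{Sco}\label{final}
Theorem B holds.
\end{Sco}

\begin{proof}
For totally real $K$, it is Scholium \ref{real}. Otherwise $\wK$ satisfies (Dec), and Theorem \ref{equiv} gives the equivalence with $F\ne K$. If (ii) holds with $F=K$, then $\mu=0$ by Proposition \ref{cap}, and Theorem A applies. For the last assertion, (Dec) passes from a CM field to its finite extensions, so Theorem \ref{equiv} applies to them unconditionally.
\end{proof}

\section*{Index of the main notation}
\addcontentsline{toc}{section}{Index of the main notation}

\noindent{\bf Fields.} $K_\infty$: the cyclotomic $\Zl$-extension. $\wK$: the compositum of the $\Zl$-extensions. $K_\Phi$: the $\Zl$-extension attached to a type $\Phi$.\smallskip

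\noindent{\bf Class groups.} $\C(Z)$, $\C'(Z)$: the unramified and the completely split Iwasawa modules. $\wCl_K$: the logarithmic class group. $\wCl{}^*_F$, $Y_F$: the twisted groups of Definition \ref{adm}.\smallskip

\noindent{\bf Linear data.} $\fd_A$, $\rho(A)$, $\rho^*(A)$: the span of the decomposition groups at $A$, and its ranks. $\fq(\fa)$, $A(\fa)$: the prime and the set of places attached to a subspace $\fa$. $\W_B(\chi)$, $\Ann_B(\chi)$: the local forms that vanish on the $\chi$-part of the $B$-units, respectively of the units.

{\small
\begin{thebibliography}{EKW}
\bibitem[AB]{AB} J. Assim, Z. Boughadi, \emph{On Greenberg's generalized conjecture}, arXiv:2007.10936.
\bibitem[BJ]{BJ} K. Belabas, J.-F. Jaulent, \emph{The logarithmic class group package in PARI/GP}, Publ. Math. Besançon (2016).
\bibitem[Br]{Br} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967), 121--124.
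\bibitem[EKW]{EKW} M. Emsalem, H. Kisilevsky, D. Wales, \emph{Indépendance linéaire sur $\overline{\QQ}$ de logarithmes $p$-adiques de nombres algébriques et rang $p$-adique du groupe des unités d'un corps de nombres}, J. Number Theory 19 (1984), 384--391.
\bibitem[Fe]{Fe} P. Feng, \emph{Arithmetic tensor geometry and the cost of sharing information}, arXiv:2612.21913.
\bibitem[Fu]{Fu} S. Fujii, \emph{On Greenberg's generalized conjecture for CM-fields}, J. reine angew. Math. 731 (2017), 259--278.
\bibitem[Go]{Go} R. Gold, \emph{The nontriviality of certain $\ZZ_l$-extensions}, J. Number Theory 6 (1974), 369--373.
\bibitem[G1]{G1} R. Greenberg, \emph{The Iwasawa invariants of $\Gamma$-extensions of a fixed number field}, Amer. J. Math. 95 (1973), 204--214.
\bibitem[G2]{G2} R. Greenberg, \emph{On the Iwasawa invariants of totally real number fields}, Amer. J. Math. 98 (1976), 263--284.
\bibitem[G3]{G3} R. Greenberg, \emph{Iwasawa theory -- past and present}, Adv. Stud. Pure Math. 30 (2001), 335--385.
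\bibitem[HS]{HS} Y. Hachimori, R. Sharifi, \emph{On the failure of pseudo-nullity of Iwasawa modules}, J. Algebraic Geom. 14 (2005), 567--591.
\bibitem[It]{It} T. Itoh, \emph{On multiple $\ZZ_p$-extensions of imaginary abelian quartic fields}, J. Number Theory 131 (2011), 59--66.
\bibitem[J1]{J1} J.-F. Jaulent, \emph{Sur l'indépendance $\ell$-adique de nombres algébriques}, J. Number Theory 20 (1985), 149--158.
\bibitem[J2]{J2} J.-F. Jaulent, \emph{Classes logarithmiques des corps de nombres}, J. Théor. Nombres Bordeaux 6 (1994), 301--325.
\bibitem[J3]{J3} J.-F. Jaulent, \emph{Note sur la conjecture de Greenberg}, J. Ramanujan Math. Soc. 34 (2019), 59--80; arXiv:1612.00718.
\bibitem[Ka]{Ka} T. Kataoka, \emph{On Greenberg's generalized conjecture for complex cubic fields}, Int. J. Number Theory 13 (2017).
\bibitem[LN]{LN} A. Lannuzel, T. Nguyen Quang Do, \emph{Conjectures de Greenberg et extensions pro-$p$-libres d'un corps de nombres}, Manuscripta Math. 102 (2000), 187--209.
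\bibitem[Ma]{Ma} A. Maksoud, \emph{On the rank of Leopoldt's and Gross's regulator maps}, arXiv:2201.08203.
\bibitem[MPS]{MPS} P. Mercuri, M. Paoluzi, R. Schoof, \emph{Greenberg's conjecture for real quadratic number fields}, arXiv:2503.00819.
\bibitem[Mi]{Mi} J. Minardi, \emph{Iwasawa modules for $\ZZ_p^d$-extensions of algebraic number fields}, thesis, University of Washington, 1986.
\bibitem[N1]{N1} T. Nguyen Quang Do, \emph{Formules de genres et conjecture de Greenberg}, Ann. Math. Québec 42 (2018).
\bibitem[N2]{N2} T. Nguyen Quang Do, \emph{On Greenberg's generalized conjecture for families of number fields}, arXiv:2505.07529.
\bibitem[Ra]{Ra} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942), 83--89.
\bibitem[Ro]{Ro} D. Roy, \emph{Matrices whose coefficients are linear forms in logarithms}, J. Number Theory 41 (1992), 22--47.
\bibitem[Ta]{Ta} N. Takahashi, \emph{On Greenberg's generalized conjecture for imaginary quartic fields}, arXiv:2001.11768.
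\bibitem[Wa]{Wa} M. Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. 63 (1981), 97--127.
\end{thebibliography}}

\end{document}
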